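\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\X}{\mathcal X}
\newcommand{\wto}{\rightsquigarrow}
\newcommand{\ii}{\mathrm i}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of efficiency in local differential privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a regular one-parameter model under sequentially interactive local
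differential privacy, the smallest asymptotic variance of a regular estimator
is the reciprocal of $\sup_{Q}I_\theta(Q\cP)$, and a consistent two-step
maximum likelihood estimator attains it (Steinberger, 2024). We give a short,
self-contained proof of both assertions. It rests on one inequality: a private
channel maps measures of small total variation to uniformly small densities.
The three derivatives required in the original efficiency theorem are not
needed. We also show that two intermediate results of the original paper, on
local asymptotic mixed normality and on the mixture form of the convolution
theorem, are false as stated. We prove corrected versions in every dimension,
and these suffice for the variance bound.
\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent draws from a member of a regular model
$\cP=(P_\theta)_{\theta\in\Theta}$, $\Theta\subseteq\R^p$, on a measurable
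space $\X$. Under local differential privacy, individual $i$ keeps $X_i$ and
publishes a draw $Z_i$ from $Q(\cdot|X_i)$, where the Markov kernel $Q$
satisfies
\begin{equation}\label{eq:priv}
Q(A|x)\le e^\alpha Q(A|x')\qquad\text{for all }A,\,x,\,x'.
\end{equation}
The kernel may be chosen in the light of $Z_1,\dots,Z_{i-1}$. Write
$\cQ_\alpha$ for the class of all kernels satisfying \eqref{eq:priv}, with
arbitrary output space. For $p=1$ put
\[
I^*_\theta:=\sup_{Q\in\cQ_\alpha}I_\theta(Q\cP),
\]
where $I_\theta(Q\cP)$ is the Fisher information of one published observation.

\citet{St24} identified $1/I^*_\theta$ as the optimal asymptotic variance.
His main theorem (Theorem~4.12; numbers and statements refer to the arXiv
version) says that a certain two-step maximum likelihood estimator (MLE), if
consistent, is regular with limit $N(0,1/I^*_\theta)$. That no regular
procedure does better is deduced there from local asymptotic mixed normality
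(LAMN, Theorem~3.3) and a convolution theorem (Theorem~3.5).

In this paper we derive the main theorem and the lower bound from the
following observation. Integrating \eqref{eq:priv} over $x'$ against a
probability measure $P$ gives $Q(A|x)\le e^\alpha QP(A)$. Integrating this over
$x$ against a finite signed measure $G$ gives
\begin{equation}\label{eq:key}
\left|\frac{dQG}{dQP}\right|\le e^\alpha\|G\|,
\end{equation}
with $\|G\|$ the total variation norm. Likelihood ratios of private data are
linear in $G$, so a first order expansion of $P_\theta$ in total variation
expands all of them uniformly. This replaces the Hellinger calculus of the
original proof. Together with one completion of a square, it replaces the
separate estimates for changing the parameter, quantizing the input and
quantizing the output. A weighted integral then treats the MLE without second
or third derivatives, and no central limit theorem or Berry--Esseen bound is
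needed. The efficiency theorem (Theorem~\ref{thm:main}) is obtained for the
same procedure under weaker hypotheses.

The original route to the lower bound cannot be retained, because
Theorems~3.3 and~3.5 of \citet{St24} are false as stated. We give
counterexamples to both. Theorem~\ref{thm:laq} proves the likelihood expansion
claimed there and gives the exact condition for LAMN.
Theorem~\ref{thm:conv} proves a convolution theorem without that condition,
and with it the bound $1/I^*_\theta$.

The rest of this section reviews earlier work and fixes notation.
Section~\ref{sec:ex} presents the example in which LAMN fails.
Section~\ref{sec:lb} contains the lower bounds and Section~\ref{sec:mle} the
efficiency theorem. Appendix~\ref{app} completes the second counterexample.
No proof in Sections~\ref{sec:lb} and~\ref{sec:mle} depends on the examples.

\subsection{Related literature}

Bounds of the type \eqref{eq:key} underlie the minimax theory of
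\citet{DJW18} and also appear in \citet{St24}. \citet{DR24} determine local
minimax risks up to constants. The maximization of $I_\theta(Q\cP)$ has since
been studied by \citet{KS25} for the Gaussian mean, by \citet{AG25} through
extremal mechanisms, and by \citet{NPL26} on finite alphabets. We know of no
other proof of the general efficiency theorem, and of no earlier correction
of the LAMN claim.

Our lower bound is closest to work on adaptive designs. Likelihood expansions
for such designs are given by \citet{Ar22} and \citet{CSH23}, and limit
experiments with data-dependent information, like that of
Section~\ref{sec:ex}, by \citet{HP23}. \citet{Ar22} obtains efficiency bounds
by adding artificial observations until the information is constant, a device
that would also yield Theorem~\ref{thm:conv}(b). We use instead the classical
averaging over a Gaussian prior \citep[Proposition~8.4]{vdV98}. The criterion
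in Theorem~\ref{thm:laq}(iii) belongs to the general theory of locally
quadratic families; see \citet{BS83} and \citet[Chapter~6]{LY00}.

In Section~\ref{sec:mle}, the procedure and the idea of averaging a channel
over cells are due to \citet{St24}. The variational view of Fisher information
is that of \citet{Hu81}, and the vertex argument comes from \citet{KOV16}. The
final comparison of two likelihood values is the usual one for M-estimators
\citep[Theorem~5.23]{vdV98}. All these steps are proved below.

\subsection{Preliminaries and notation}

We write $[k]=\{1,\dots,k\}$, $J_p$ for the identity matrix, $|\cdot|$ for the
Euclidean norm and $\wto$ for weak convergence. A kernel acts on finite signed
measures by $QG(A)=\int Q(A|x)G(dx)$. It preserves total mass, and
$\|QG\|\le\|G\|$. Measurable maps are regarded as kernels, and composition is
written as a product. If $Q$ satisfies \eqref{eq:priv}, so does its composition
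with any kernel on either side. The class $\cQ_\alpha(k)$ consists of the
kernels from $[k]$ to $[k]$ that satisfy \eqref{eq:priv}.

Let $p_\theta$ be the density of $P_\theta$ with respect to a $\sigma$-finite
measure $\mu$. The model is \emph{differentiable in quadratic mean} (DQM) at an
interior point $\theta$, with score $s_\theta$, if
\[
\big\|\sqrt{p_{\theta+u}}-\sqrt{p_\theta}
-\tfrac12u^Ts_\theta\sqrt{p_\theta}\big\|_{L_2(\mu)}=o(|u|),\qquad u\to0.
\]
Then $I_\theta(\cP)=\int s_\theta s_\theta^T\,dP_\theta$ is finite. We denote
by $\dot P_\theta$ the $\R^p$-valued measure with density
$\dot p_\theta:=s_\theta p_\theta$.

A mechanism $Q^{(n)}$ is \emph{$\alpha$-sequentially interactive} if it draws
$Z_i$ from $Q_{Z_{1:i-1}}(\cdot|X_i)$. Here each $Q_{z_{1:i-1}}$ lies in
$\cQ_\alpha$, is jointly measurable in $(x,z_{1:i-1})$, and may depend on $n$.
We assume for each $i$ that the $\sigma$-field of $Z_i$ is countably generated
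or that the $i$th kernel does not depend on the past.

The point $\theta$ is fixed throughout. We write
$R_{n,h}:=Q^{(n)}P^n_{\theta+h/\sqrt n}$ and
$L_n(h):=dR_{n,h}/dR_{n,0}$. Unless stated otherwise, expectations and
stochastic limits of functions of the data refer to $R_{n,0}$. The experiments
are \emph{LAMN} at $\theta$ if there are statistics $\Delta_n$ and
nonnegative definite $\Sigma_n$ with
\begin{equation}\label{eq:laq}
\log L_n(h)=h^T\Delta_n-\tfrac12h^T\Sigma_nh+o_P(1)\qquad\text{for all }h\in\R^p
\end{equation}
and $(\Delta_n,\Sigma_n)\wto(\Delta,\Sigma)$, where $\Delta$ is $N(0,\Sigma)$
given $\Sigma$. An estimator $\hat\theta_n$ is \emph{regular} at $\theta$ with
limit $D$ if $\sqrt n(\hat\theta_n-\theta)-h\wto D$ under $R_{n,h}$ for every
$h$.

\section{An illustrative example}\label{sec:ex}

Theorem~3.3 of \citet{St24} asserts LAMN whenever $\cP$ is DQM with nonzero
information and
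\begin{equation}\label{eq:Sigma}
\Sigma_n:=\frac1n\sum_{i=1}^nI_\theta(Q_{Z_{1:i-1}}\cP)
\end{equation}
converges weakly. We show that this fails for Bernoulli data.

Let $X_i\in\{-1,1\}$. Let $\zeta_i$ be the randomized response, equal to $X_i$
with probability $e^\alpha/(1+e^\alpha)$ and to $-X_i$ otherwise. Fix
$\Gamma>0$, put $\gamma=\sqrt{\Gamma+2}$, and parametrize the model linearly
so that $\zeta_i$ has mean $\gamma\theta$. We work at $\theta=0$, where
$\zeta_i$ has score $\gamma\zeta_i$ and information $\gamma^2$.

Form three consecutive groups of sizes $m$, $m$ and $n-2m$, with
$m=\lfloor n/\gamma^2\rfloor$. Let $Y_n,Y_n',V_n$ be $\sqrt n/\gamma$ times the
three group means of the $\zeta_i$. When the parameter is $h/\sqrt n$, they
converge jointly to independent variables
\begin{equation}\label{eq:YYV}
Y\sim N(h,1),\qquad Y'\sim N(h,1),\qquad V\sim N(h,1/\Gamma).
\end{equation}
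The first two groups publish their $\zeta_i$. The first individual also
publishes two independent uniform variables on $[0,1]$, which cost no privacy.
Given a function $c:\R\to[0,1]$, let $C_n$ be the event that the first of these
is less than $c(Y_n)$. The third group publishes its $\zeta_i$ on $C_n$ and a
constant otherwise. This mechanism is $\alpha$-sequentially interactive, and
Taylor expansion of the Bernoulli likelihood gives \eqref{eq:laq} with
\[
\Sigma_n=2+\Gamma\mathbf 1_{C_n}+o(1),\qquad
\Delta_n=Y_n+Y_n'+\Gamma V_n\mathbf 1_{C_n}+o_P(1).
\]
Take $c=\mathbf 1_{(0,\infty)}$. Then $(\Delta_n,\Sigma_n)$ converges weakly,
but its limit satisfies
\[
\E[\Delta\mid\Sigma=2]=\E[Y\mid Y\le0]=-\sqrt{2/\pi}\ne0 .
\]
Since \eqref{eq:laq} determines $\Delta_n$ and $\Sigma_n$ up to $o_P(1)$, LAMN
fails along every subsequence.

The faulty step in the original proof is the inference, from contiguity, that
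$\Sigma_n$ has the same weak limit under $R_{n,h}$ as under $R_{n,0}$. In the
example, $R_{n,h}(C_n)\to\Phi(h)$, where $\Phi$ is the standard normal
distribution function.

The same step enters Theorem~3.5 there. That theorem asserts, for positive
definite $\Sigma_n$ and accumulation points $\Sigma$, that the limit of a
regular estimator has the form
\begin{equation}\label{eq:mix}
\mathcal L(D)=\int N(0,\sigma^{-1})\star\nu_\sigma\;\PP(\Sigma\in d\sigma)
\end{equation}
for some probability measures $\nu_\sigma$. Appendix~\ref{app} refutes this
with another choice of $c$.

\section{Asymptotic lower bounds}\label{sec:lb}

In this section $p$ is arbitrary, $\cP$ is DQM at $\theta$, and $Q^{(n)}$ is
any sequence of $\alpha$-sequentially interactive mechanisms.

\subsection{Regularity of private models}

\begin{lemma}\label{lem:reg}
The measure $G_u:=P_{\theta+u}-P_\theta-u^T\dot P_\theta$ satisfies
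$\|G_u\|=o(|u|)$, and $\dot P_\theta$ and $G_u$ have total mass zero. For every
$Q\in\cQ_\alpha$, the model $Q\cP$ is DQM at $\theta$ with score
$t=dQ\dot P_\theta/dQP_\theta$, which is bounded uniformly in $Q$.
\end{lemma}

\begin{proof}
With $d_u=\sqrt{p_{\theta+u}}-\sqrt{p_\theta}$, the density of $G_u$ is
\[
d_u^2+2\sqrt{p_\theta}\,\big(d_u-\tfrac12u^Ts_\theta\sqrt{p_\theta}\big).
\]
By Cauchy--Schwarz its $L_1$ norm is $O(|u|^2)+o(|u|)$. Hence
$u^T\dot P_\theta(\X)=-G_u(\X)=o(|u|)$, and both sides vanish. By
\eqref{eq:key}, $t$ is bounded and
$dQP_{\theta+u}/dQP_\theta=1+u^Tt+o(|u|)$ uniformly. The square root of this
density is therefore $1+\frac12u^Tt+o(|u|)$ uniformly.
\end{proof}

\subsection{Expansion of the likelihood}

For a finite signed measure $G$ on $\X$, define
\[
w_i(G):=\frac{dQ_{Z_{1:i-1}}G}{dQ_{Z_{1:i-1}}P_\theta}(Z_i).
\]
This can be chosen jointly measurable in $Z_{1:i}$. Indeed, by Doob's theorem
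\citep[Theorem~V.58]{DM82}, two finite kernels into a countably generated space
with $K'(\cdot|y)\ll K(\cdot|y)$ for all $y$ admit a jointly measurable density.
We apply this to the positive and negative parts of $G$. By \eqref{eq:key} we
may take $|w_i(G)|\le e^\alpha\|G\|$ everywhere. Moreover,
$\E[w_i(G)|Z_{1:i-1}]=G(\X)$. If $G(\X)=0$, the $w_i(G)$ are thus martingale
differences, and
\begin{equation}\label{eq:mart}
\E\Big(\sum_{i\in S}w_i(G)\Big)^2\le e^{2\alpha}\|G\|^2\,\#S,\qquad S\subseteq[n].
\end{equation}
Let $t_i:=w_i(\dot P_\theta)$, coordinatewise, and
$\Delta_n:=n^{-1/2}\sum_{i=1}^nt_i$. By Lemma~\ref{lem:reg}, $t_i$ is a score of
$Q_{Z_{1:i-1}}\cP$. So the matrix \eqref{eq:Sigma} equals
$n^{-1}\sum_i\E[t_it_i^T|Z_{1:i-1}]$ and is measurable and bounded.

\begin{theorem}\label{thm:laq}
The following statements hold, also along subsequences.
\begin{enumerate}
\item[(i)] The expansion \eqref{eq:laq} is valid, and $(\Delta_n,\Sigma_n)$ is
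tight.
\item[(ii)] Let $T_n$ be statistics with values in a Polish space such that
$(T_n,\Delta_n,\Sigma_n)\wto(T,\Delta,\Sigma)$, the limit having law $\PP$.
Then $d\PP_h:=\exp(h^T\Delta-\frac12h^T\Sigma h)\,d\PP$ is a probability
measure, and it is the weak limit of the triple under $R_{n,h}$.
\item[(iii)] Suppose $\Sigma_n\wto\Sigma$. Then LAMN holds if and only if
$\Sigma_n\wto\Sigma$ under $R_{n,h}$ for every $h$. In particular, it holds if
$\Sigma$ is constant.
\end{enumerate}
\end{theorem}

\begin{proof}
For $u=h/\sqrt n$ we have $L_n(h)=\prod_i(1+a_i)$ with
$a_i=u^Tt_i+w_i(G_u)$. Here $|w_i(G_u)|=o(|u|)$ and $|a_i|\le C|u|$ for small
$u$, with a constant $C$. Hence
\begin{equation}\label{eq:taylor}
\log(1+a_i)=u^Tt_i-\tfrac12(u^Tt_i)^2+w_i(G_u)+o(|u|^2),\qquad u\to0,
\end{equation}
uniformly in $i$, $n$ and the data. Sum over $i$. By \eqref{eq:mart},
$\sum_iw_i(G_u)\to0$ in $L_2$, and $\Delta_n$ is bounded in $L_2$. Also
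$n^{-1}\sum_it_it_i^T-\Sigma_n\to0$ in $L_2$, because it is an average of
bounded martingale differences. This proves (i).

Since $\E[(1+a_i)^2|Z_{1:i-1}]\le1+C^2|u|^2$, we have
$\E L_n(h)^2\le e^{C^2|h|^2}$. For bounded continuous $f$, the variables
$f(T_n,\Delta_n,\Sigma_n)L_n(h)$ are therefore uniformly integrable. By (i)
they converge weakly to
$f(T,\Delta,\Sigma)\exp(h^T\Delta-\frac12h^T\Sigma h)$. So their means converge,
which is (ii).

For (iii), consider any weak accumulation point $(\Delta,\Sigma)$. The law of
$\Sigma$ is the same under $\PP_h$ as under $\PP$ if and only if
$\E[e^{h^T\Delta}|\Sigma]=e^{h^T\Sigma h/2}$ almost surely. This holds for all
$h$ if and only if $\Delta$ is $N(0,\Sigma)$ given $\Sigma$. Now apply (ii). A
constant $\Sigma$ keeps its law because $\PP_h\ll\PP$.
\end{proof}

\subsection{Convolution and minimax theorems}

\begin{theorem}\label{thm:conv}
Let $\hat\theta_n$ be regular at $\theta$ with limit $D$, and let
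$\Sigma_n\wto\Sigma$ along some subsequence. Then $D$ is distributed as
\[
W+\bar\Sigma^{-1/2}\xi,
\]
where $\xi\sim N(0,J_p)$ is independent of $(W,\bar\Sigma)$, and the random
matrix $\bar\Sigma$ is positive definite with values in the support of
$\Sigma$. Moreover:
\begin{enumerate}
\item[(a)] If LAMN holds along the subsequence, then $\bar\Sigma$ can be taken
to have the law of $\Sigma$, so that \eqref{eq:mix} holds.
\item[(b)] If $p=1$, then $I^*_\theta>0$ and
$\mathcal L(D)=N(0,1/I^*_\theta)\star\nu$ for some probability measure $\nu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $T_n=\sqrt n(\hat\theta_n-\theta)$ and pass to a further subsequence along
which $(T_n,\Delta_n,\Sigma_n)$ converges. By Theorem~\ref{thm:laq}(ii), $T-h$
has the law of $D$ under every $\PP_h$. For $\lambda>0$, draw
$H\sim N(0,\lambda^{-1}J_p)$ and then $(T,\Delta,\Sigma)$ from $\PP_H$. The
difference $T-H$ still has the law of $D$. Given the triple, $H$ has density
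proportional to $\exp(h^T\Delta-\frac12h^T(\Sigma+\lambda J_p)h)$. Hence
\begin{equation}\label{eq:bayes}
T-H=W_\lambda+A_\lambda\xi,\qquad A_\lambda:=(\Sigma+\lambda J_p)^{-1/2},\qquad
W_\lambda:=T-A_\lambda^2\Delta,
\end{equation}
with $\xi$ standard normal and independent of the triple.

Both $W_\lambda+A_\lambda\xi$ and $W_\lambda-A_\lambda\xi$ have the law of $D$.
So $W_\lambda$ and $A_\lambda\xi$ are tight as $\lambda\to0$, and by
independence so is $A_\lambda$. Let $(W,A,\bar\Sigma)$ be a weak accumulation
point of $(W_\lambda,A_\lambda,\Sigma)$. Then $D$ is distributed as $W+A\xi$
and $A^2\bar\Sigma=J_p$, so $A=\bar\Sigma^{-1/2}$. Under each $\PP_h$, the
matrix $\Sigma$ stays in its $\PP$-support, and in case (a) it keeps its law.
Both properties pass to $\bar\Sigma$.

For $p=1$, \eqref{eq:Sigma} gives $\Sigma_n\le I^*_\theta$, so
$0<\bar\Sigma\le I^*_\theta$. Splitting
$N(0,1/\bar\Sigma)=N(0,1/I^*_\theta)\star N(0,1/\bar\Sigma-1/I^*_\theta)$
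proves (b).
\end{proof}

Since $\Sigma_n$ is bounded, a convergent subsequence always exists. Part (b)
therefore applies to every regular procedure. The identity \eqref{eq:bayes}
also covers estimators that are not regular.

\begin{corollary}
Let $p=1$ and $I^*_\theta>0$. Let $\ell(x)\ge0$ be a continuous nondecreasing
function of $|x|$. Then every sequence of estimators satisfies
\[
\lim_{r\to\infty}\liminf_{n\to\infty}\sup_{|h|\le r}
\int\ell\big(\sqrt n(\hat\theta_n-\theta)-h\big)\,dR_{n,h}
\ \ge\ \E\,\ell\big(\xi/\sqrt{I^*_\theta}\big).
\]
\end{corollary}

\begin{proof}
By monotone convergence we may assume $\ell\le b<\infty$. Fix $r$. Take a
subsequence that attains the lower limit and along which
$(T_n,\Delta_n,\Sigma_n)$ converges, with $T$ in $[-\infty,\infty]$. By
Theorem~\ref{thm:laq}(ii), the lower limit is at least
$\E\ell(T-H)-b\,\PP(|H|>r)$. A normal law with given variance puts most mass on
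a symmetric interval when it is centered. Thus \eqref{eq:bayes} gives
$\E\ell(T-H)\ge\E\ell(\xi/\sqrt{I^*_\theta+\lambda})$. Let $r\to\infty$ and then
$\lambda\to0$.
\end{proof}

\section{Efficiency of the two-step MLE}\label{sec:mle}

Now let $p=1$. We use the following conditions from \citet{St24}.
\begin{enumerate}
\item[(C1)] $\cP$ is DQM at every point of $\Theta$.
\item[(C2)] $p_\vartheta(x)$ and $s_\vartheta(x)$ are jointly measurable in
$(x,\vartheta)$.
\item[(C3)] $\vartheta\mapsto s_\vartheta\sqrt{p_\vartheta}$ is continuous in
$L_2(\mu)$.
\end{enumerate}
Under (C1) and (C3), $\dot p_\vartheta$ is the product of the
$L_2$-continuous functions $s_\vartheta\sqrt{p_\vartheta}$ and
$\sqrt{p_\vartheta}$. With Lemma~\ref{lem:reg}, this shows that
$\vartheta\mapsto P_\vartheta$ is continuously differentiable in total
variation, with derivative $\dot P_\vartheta$.

\subsection{Estimating the optimal mechanism}

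Let $\tau:\X\to[k]$ be measurable. Call a cell $\tau^{-1}(\{j\})$ \emph{proper}
if its $\mu$-measure is positive and finite, and let $K$ be the union of the
proper cells. For $f\in L_1(\mu)$, let $\bar f$ equal the $\mu$-average of $f$
on each proper cell. Put
\[
\varepsilon(\tau,\vartheta):=\int_K|p_\vartheta-\bar p_\vartheta|\,d\mu
+\int_K|\dot p_\vartheta-\bar{\dot p}_\vartheta|\,d\mu+\sqrt{P_\vartheta(K^c)}.
\]

\begin{definition}[\citealp{St24}]
A \emph{consistent quantizer} is a sequence of maps
$\tau_{m,\vartheta}:\X\to[k_m(\vartheta)]$, with $\tau_{m,\vartheta}(x)$ and
$k_m(\vartheta)$ measurable in $(x,\vartheta)$, such that
$\varepsilon(\tau_{m,\vartheta_m},\vartheta_m)\to0$ whenever $(\vartheta_m)$
converges in $\Theta$.
\end{definition}

Fix a consistent quantizer. Let $M_{m,\vartheta}$ be a maximizer, measurable in
$\vartheta$, of $I_\vartheta(M\tau_{m,\vartheta}\cP)$ over
$M\in\cQ_\alpha(k_m(\vartheta))$. Put
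$Q_{m,\vartheta}:=M_{m,\vartheta}\tau_{m,\vartheta}\in\cQ_\alpha$.
Remark~\ref{rem:exist} shows that these choices are possible.

For a private kernel $Q$, a probability measure $P$ and a finite signed measure
$G$, let $t=dQG/dQP$ and $\cI(Q;P,G):=\int t^2\,dQP$. Thus
$I_\vartheta(Q\cP)=\cI(Q;P_\vartheta,\dot P_\vartheta)$. For bounded measurable
$\phi$, completing the square gives
\begin{equation}\label{eq:square}
2\int\phi\,dQG-\int\phi^2\,dQP=\cI(Q;P,G)-\int(\phi-t)^2\,dQP.
\end{equation}

\begin{lemma}\label{lem:info}
Let $Q$ satisfy \eqref{eq:priv}.
\begin{enumerate}
\item[(i)] With $b=e^\alpha\max(\|G\|,\|G'\|)$,
\[
|\cI(Q;P,G)-\cI(Q;P',G')|\le2b\|G-G'\|+b^2\|P-P'\|.
\]
\item[(ii)] If the input space is $[k]$, then
$\cI(Q;P,G)\le\sup_{M\in\cQ_\alpha(k)}\cI(M;P,G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $\phi=t$, which is bounded by $b$ in view of \eqref{eq:key}. The left
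side of \eqref{eq:square} equals $\cI(Q;P,G)$. When $(P,G)$ is replaced by
$(P',G')$, it changes by at most the stated bound and becomes at most
$\cI(Q;P',G')$. Now exchange the two pairs.

(ii) Choose $\phi$ with finitely many values and $|\phi-t|\le\eta$. The kernel
$\phi Q$ reports only $\phi(Z)$. Apply \eqref{eq:square} to $Q$ with $\phi$, and
to $\phi Q$ with the identity function. The left sides agree, so
$\cI(\phi Q;P,G)\ge\cI(Q;P,G)-\eta^2$. We may therefore assume that $Q$ is a
finite matrix. Its nonzero rows $v_z\in\R^k$ have positive entries, and
\begin{equation}\label{eq:rows}
\cI(Q;P,G)=\sum_z\frac{(v_z\cdot G)^2}{v_z\cdot P}.
\end{equation}
The weights $\lambda_z\ge0$ with $\sum_z\lambda_zv_z=(1,\dots,1)$ form a compact
polytope that contains $\lambda\equiv1$. For each such $\lambda$, the rows
$\lambda_zv_z$ form a private kernel whose information is linear in $\lambda$.
The maximum is attained at a vertex. As there are $k$ equality constraints, a
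vertex has at most $k$ nonzero coordinates.
\end{proof}

\begin{theorem}\label{thm:Q}
Under (C1) and (C3), $I_\theta(Q_{m,\vartheta}\cP)\to I^*_\theta$ as
$m\to\infty$ and $\vartheta\to\theta$.
\end{theorem}

\begin{proof}
Let $\vartheta_m\to\theta$, and abbreviate by $P_m,\dot P_m,\tau_m,K_m,Q_m$ the
objects belonging to $(m,\vartheta_m)$. Let $A_m(\cdot|j)$ be the normalized
restriction of $\mu$ to the $j$th cell if that cell is proper, and a fixed
point mass otherwise. A measure $G$ with $\mu$-density $f$ satisfies
\[
\|A_m\tau_mG-G\|\le\int_{K_m}|f-\bar f|\,d\mu+2\int_{K_m^c}|f|\,d\mu.
\]
By Cauchy--Schwarz,
$\int_{K_m^c}|\dot p_{\vartheta_m}|\,d\mu\le
\sqrt{I_{\vartheta_m}(\cP)P_m(K_m^c)}$, and $I_{\vartheta_m}(\cP)$ is bounded by
(C3). Consistency of the quantizer thus gives $A_m\tau_mP_m\to P_\theta$ and
$A_m\tau_m\dot P_m\to\dot P_\theta$ in total variation.

Fix $Q\in\cQ_\alpha$. Then $QA_m$ is a private kernel on $[k_m(\vartheta_m)]$.
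By Lemma~\ref{lem:info}(ii) and the maximality of $M_{m,\vartheta_m}$,
\[
\cI(Q_m;P_m,\dot P_m)\ \ge\ \cI(QA_m;\tau_mP_m,\tau_m\dot P_m)
=\cI(Q;A_m\tau_mP_m,A_m\tau_m\dot P_m).
\]
By Lemma~\ref{lem:info}(i), the left side is $I_\theta(Q_m\cP)+o(1)$ and the
right side tends to $I_\theta(Q\cP)$. Since $Q$ is arbitrary and
$I_\theta(Q_m\cP)\le I^*_\theta$, the claim follows.
\end{proof}

\subsection{Asymptotic efficiency}

The two-step procedure of \citet{St24} is as follows.
\begin{enumerate}
\item The first $n_1$ individuals use a fixed $Q_0\in\cQ_\alpha$. Their outputs
yield an estimate $\tilde\theta_{n_1}\in\Theta$.
\item The remaining individuals use $\hat Q:=Q_{n_1,\tilde\theta_{n_1}}$.
\item The estimator $\hat\theta_n$ is a measurable maximizer over $\Theta$ of
$\vartheta\mapsto\sum_{i>n_1}\log\hat QP_\vartheta(\{Z_i\})$.
\end{enumerate}
As in the original proof, consistency of the MLE is understood to include that
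a maximizer exists with probability tending to one.

\begin{theorem}\label{thm:main}
Assume (C1), (C3) and $I^*_\theta>0$. Let $n_1\to\infty$ and $n_1/n\to0$, and
suppose that $\tilde\theta_{n_1}$ and the MLE $\hat\theta_n$ are consistent at
$\theta$. Then
\[
\sqrt n\big(\hat\theta_n-\theta-h/\sqrt n\big)\wto N(0,1/I^*_\theta)
\quad\text{under }R_{n,h},\qquad\text{for every }h\in\R.
\]
\end{theorem}

Theorem~4.12 of \citet{St24} reaches this conclusion under the further
assumption that $p_\vartheta(x)$ has three continuous derivatives in
$\vartheta$, subject to continuity conditions in $L_1(\mu)$.

\begin{proof}
Write $I=I^*_\theta$. By Theorem~\ref{thm:Q},
\[
\Sigma_n=\tfrac{n_1}nI_\theta(Q_0\cP)+\tfrac{n-n_1}nI_\theta(\hat Q\cP)\to I
\]
in probability. Hence $\Delta_n\wto N(0,I)$ by Theorem~\ref{thm:laq}(iii).

For $i>n_1$ we can take $w_i(G)=\hat QG(\{Z_i\})/\hat QP_\theta(\{Z_i\})$, whose
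denominator is almost surely positive. For each sample this is a linear
functional of $G$ of norm at most $e^\alpha$, so \eqref{eq:taylor} holds for
all $u$ simultaneously. The statistic $\hat h_n:=\sqrt n(\hat\theta_n-\theta)$
maximizes
\[
\Lambda_n(h):=\sum_{i>n_1}\log w_i(P_{\theta+h/\sqrt n}).
\]
Omitting the first $n_1$ terms changes $\Delta_n$ by $o_P(1)$, in view of
\eqref{eq:mart}, and changes $n^{-1}\sum_it_i^2=I+o_P(1)$ by $O(n_1/n)$. Summing
\eqref{eq:taylor} therefore gives, for any random sequence
$h_n=o_P(\sqrt n)$,
\begin{equation}\label{eq:unif}
\Lambda_n(h_n)=h_n\Delta_n-\tfrac12Ih_n^2+S_n(h_n)+o_P(1+h_n^2),\qquad
S_n(h):=\sum_{i>n_1}w_i(G_{h/\sqrt n}).
\end{equation}

We show that $S_n(h_n)$ can be absorbed into the remainder. Choose $\delta>0$
with $[\theta-\delta,\theta+\delta]\subseteq\Theta$. On $|v|\le\delta\sqrt n$,
the function $S_n$ is continuously differentiable, with $S_n(0)=0$ and
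\[
S_n'(v)=\frac1{\sqrt n}\sum_{i>n_1}w_i(\dot P_{\theta+v/\sqrt n}-\dot P_\theta).
\]
For $|h|\le\delta\sqrt n$ it follows that
\[
|S_n(h)|\le(1+h^2)\rho_n,\qquad
\rho_n:=\int_{|v|\le\delta\sqrt n}\frac{|S_n'(v)|}{1+v^2}\,dv .
\]
By \eqref{eq:mart},
$\E|S_n'(v)|\le e^\alpha\|\dot P_{\theta+v/\sqrt n}-\dot P_\theta\|$. This bound
is uniformly bounded on the range of integration and tends to zero for each
$v$. Fubini's theorem and dominated convergence give $\E\rho_n\to0$, as
required.

Apply \eqref{eq:unif} to $\hat h_n$ and to $h_n^*:=\Delta_n/I=O_P(1)$. With
probability tending to one,
\[
0\le\Lambda_n(\hat h_n)-\Lambda_n(h_n^*)
=-\tfrac12I(\hat h_n-h_n^*)^2+o_P\big(1+(\hat h_n-h_n^*)^2\big).
\]
This forces $\hat h_n=\Delta_n/I+o_P(1)$. Finally, the weight
$\exp(h\Delta-\frac12Ih^2)$ turns the law $N(0,I)$ of $\Delta$ into $N(hI,I)$.
By Theorem~\ref{thm:laq}(ii), $\hat h_n\wto N(h,1/I)$ under $R_{n,h}$.
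\end{proof}

By Theorem~\ref{thm:conv}(b), no regular sequentially interactive procedure has
a more concentrated limit. The two-step MLE is therefore efficient.

\begin{remark}\label{rem:exist}
Theorem~\ref{thm:main} holds for any choice of quantizer and measurable
maximizer. Condition (C2) serves only to guarantee that these exist.

For the quantizer, fix an integer $N\ge1$. Let $\tau$ record
$(\lfloor N^2p_\vartheta\rfloor,\lfloor N^2\dot p_\vartheta\rfloor)$ on the set
$B=\{1/N\le p_\vartheta\le N,\ |\dot p_\vartheta|\le N\}$, and let $B^c$ be one
further cell. Since $\mu(B)\le N$,
\[
\varepsilon(\tau,\vartheta)\le\frac2N
+2\int_{B^c}(p_\vartheta+|\dot p_\vartheta|)\,d\mu+\sqrt{P_\vartheta(B^c)}.
\]
The right side is measurable in $\vartheta$ by (C2) and tends to zero as
$N\to\infty$. Define $\tau_{m,\vartheta}$ using the least $N$ for which it is at
most $1/m$.

For the maximizer, work on $\{\vartheta:k_m(\vartheta)=k\}$. The objective has
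the form \eqref{eq:rows}, so it is measurable in $\vartheta$ by (C2). It is
continuous on the compact set $\cQ_\alpha(k)$, because by \eqref{eq:key} each
term is at most $e^{2\alpha}\|G\|^2\,v_z\cdot P$ and so vanishes with its row.
A function that is measurable in one argument and continuous in a second,
compact metric, argument has a measurable maximizer
\citep[Theorem~18.19]{AB06}.
\end{remark}

\appendix

\section{Failure of the mixture representation}\label{app}

In the example of Section~\ref{sec:ex} we construct a regular estimator whose
limit violates \eqref{eq:mix}. We first work with the limit variables
\eqref{eq:YYV} and an event $C$ that has conditional probability $c(Y)$ given
them. The variable $V$ may be used only on $C$, and
$\Sigma=2+\Gamma\mathbf 1_C$. Expectations under the shift $h$ are written
$\E_h$.

\medskip\noindent\emph{A bounded unbiased statistic.}
Put $\kappa=e^{-1/2}$ and $\beta=\kappa/288$, and define
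\[
r(y,v)=\tfrac12+\tfrac18(\kappa\cos v-\cos y),\qquad
g(y,v)=r(y,v)e^{6\ii v},\qquad
c(y)=\tfrac12+\tfrac18(\kappa-\cos y)-\tfrac\beta2 .
\]
The functions $r$ and $c$ take values in $[\frac14,\frac34]$. Since
$\E_h\cos Y=\kappa\cos h$,
\[
\E_hg(Y,h)=\tfrac12e^{6\ii h},\qquad \PP(\Sigma=2)=1-\E_0c(Y)=\tfrac12(1+\beta).
\]
Using $\sqrt x\le(x+r^2)/(2r)$ and then $1-\cos6v\le36(1-\cos v)$, we obtain
\[
|g-\beta|\le r-\beta\cos6v+2\beta^2
\le\tfrac12+\tfrac18(\kappa-\cos y)-\beta+2\beta^2\le c(y)-\tfrac\beta4 .
\]
Write $g=\sum_{j=5}^7g_j(y)e^{\ii jv}$, with bounded coefficients $g_j$, and set
$\tilde g=\sum_{j=5}^7g_j(y)e^{\ii jv+j^2/(2\Gamma)}$. Then
$\E_h\tilde g(Y,V)=\E_hg(Y,h)$. Fix $\Gamma$ so large that
$|\tilde g-g|\le\beta/4$ everywhere. The statistic
\[
U:=\frac{\tilde g(Y,V)-\beta}{c(Y)}\,\mathbf 1_C+\frac{\beta}{1-c(Y)}\,\mathbf 1_{C^c}
\]
is independent of $Y'$ and satisfies $|U|\le1$ and
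$\E_hU=\frac12e^{6\ii h}$ for all $h$.

\medskip\noindent\emph{The estimator.}
Draw $T$ from the conditional probability density
\[
t\mapsto\frac1{2\pi}\mathbf 1\{|t-Y'|\le\pi\}
\big(1+\operatorname{Re}(Ue^{-6\ii t})\big).
\]
Let $\psi$ be the convolution of the standard normal density with the uniform
density on $[-\pi,\pi]$. Taking expectations shows that, for every $h$, the
error $D=T-h$ has density $\psi(x)(1+\frac12\cos6x)$.

For finite $n$, draw $T_n$ by the same rule from $(Y_n,Y_n',V_n,C_n)$, using the
second published uniform variable. The conditional distribution function of $T$
given $(Y,Y',V)$ is, at each point, a bounded continuous function of that
triple. Hence $T_n-h\wto D$ under $R_{n,h}$, and $\hat\theta_n=T_n/\sqrt n$ is
regular at $0$. Also $\Sigma_n\wto\Sigma\ge2$, and $\Sigma_n>0$ once $m\ge1$. If
everyone publishes $\zeta_i$ for the finitely many smaller $n$, all hypotheses
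of Theorem~3.5 of \citet{St24} hold.

\medskip\noindent\emph{The contradiction.}
Since $\sum_{j\in\mathbb Z}\psi(x+2\pi j)=1/(2\pi)$, the variable $6D$ modulo
$2\pi$ has density $(1+\frac12\cos x)/(2\pi)$. This density is continuous and
equals $1/(4\pi)$ at $x=\pi$.

If \eqref{eq:mix} held, the law of $D$ would dominate
$\frac12(1+\beta)\,N(0,\frac12)\star\nu_2$. By its Fourier series, the density
of $N(0,18)$ modulo $2\pi$ is at least $(1-2\sum_{j\ge1}e^{-9j^2})/(2\pi)$, and
convolution preserves this bound. The density of $6D$ modulo $2\pi$ would then
be almost everywhere at least
\[
\frac{1+\beta}{4\pi}\Big(1-2\sum_{j\ge1}e^{-9j^2}\Big)
>\frac{1.002\cdot0.9997}{4\pi}>\frac1{4\pi}.
\]
This is a contradiction.\qed

\end{document}
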